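\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}[3]{{#1}_{#2}\langle{#3}\rangle}
\newcommand{\ff}[3]{{#1}_{#2}(\langle{#3}\rangle)}

\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Free fields of maximal rank]{Free fields of maximal rank in
Malcev-Neumann series rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $D$ be the Malcev-Neumann series ring of a crossed product of a
nontrivial ordered group over a skew field. It is proved that either $D$
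is finite-dimensional over its centre, or $D$ contains a free field over
its centre whose rank is the cardinality of $D$. The centre may be finite,
and the order is arbitrary. The proof depends on a specialization lemma
for valued skew fields which needs no hypothesis on the size of the
centre, and on a criterion for freeness in terms of derivations.
\end{abstract}

\maketitle

\section*{Introduction}

A skew field which is infinite-dimensional over its centre often contains
free groups and free algebras. It is a much stronger requirement that it
contain a free field, that is, the universal field of fractions of a free
algebra. Malcev-Neumann series rings are a natural place to look for
these, since Lewin \cite{jL74} realized the free field inside the series
ring of a free group.

K.~Chiba \cite{kC03} found free fields in completions of discretely valued
skew fields. His method was taken up in \cite{FF08} and then by
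V.~O.~Ferreira, \'E.~Z.~Fornaroli and J.~S\'anchez \cite{FFS11}. Their
main result, \cite[Theorem~3.3]{FFS11}, gives a free field of countable
rank in $D=K((G;\sigma,\tau,<))$ when $G$ has a convex jump $(N,H)$ for
which the field of fractions $K(H;\sigma,\tau)$ has an infinite centre and
infinite dimension over it. They reach an uncountable rank $\zeta$ when
$G$ has a chain of principal convex subgroups of order type $\zeta$ whose
series rings satisfy the same two conditions \cite[Theorem~6.4]{FFS11}.
These are the strongest results on the question that we know of. For free
group algebras no condition on the centre is needed: S\'anchez \cite{jS11}
found them in the field of fractions $K(G)$ of the group ring of every
nonabelian ordered group.

Here we determine which Malcev-Neumann series rings contain free fields,
and of which ranks. We prove in Theorem~\ref{th:main} that \emph{if $G$ is
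nontrivial and $D$ is infinite-dimensional over its centre $C$, then $D$
contains a free field over $C$ of rank $|D|$}. The hypothesis on the
dimension is necessary, and no larger rank is possible. The rank is always
at least $2^{\aleph_0}$, and the theorem applies to every crossed product
of every nonabelian ordered group.

Infinite centres enter the earlier work through the specialization lemma
of P.~M.~Cohn. In Section~\ref{sec:valued} we prove that lemma for skew
fields with any centre, provided that they carry a nontrivial valuation.
This already gives free fields of rank $2^{\aleph_0}$ in complete skew
fields.

For larger ranks there may be far more matrices to invert than there are
steps in a convergent construction. Section~\ref{sec:der} gives a
criterion for freeness which can be checked uniformly, and
Section~\ref{sec:real} applies it to series with real exponents and long
gaps. The last section treats arbitrary ordered groups.

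\section{Definitions and notation}

Subfields of skew fields need not be commutative, and $P$ always denotes
the prime subfield. A skew field is \emph{centrally finite} or
\emph{centrally infinite} according to its dimension over its centre. By
Kaplansky's theorem \cite{iK48}, it is centrally finite if and only if it
satisfies one of the standard identities
$\sum_{\pi}\operatorname{sgn}(\pi)x_{\pi(1)}\cdots x_{\pi(n)}=0$.

Let $D$ be a skew field with centre $C$. We write $\fr{D}{C}{X}$ for the
ring obtained from $D$ by freely adjoining a set $X$ of indeterminates
which commute with $C$. This ring is a fir, and its universal field of
fractions is denoted by $\ff{D}{C}{X}$. For a commutative field $k$ we get
the free algebra $\fr{k}{}{X}$ and the \emph{free field} $\ff{k}{}{X}$, of
\emph{rank} $|X|$. An $m\times m$ matrix is \emph{full} if it is not the
product of an $m\times(m-1)$ and an $(m-1)\times m$ matrix. The following
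known results will be used.

\begin{enumerate}[(F1)]
\item The field $\ff{D}{C}{X}$ is the universal localization of
$\fr{D}{C}{X}$ at the set of all full matrices. Thus a square matrix is
full exactly when it is invertible over $\ff{D}{C}{X}$, and a homomorphism
from $\fr{D}{C}{X}$ to a skew field extends to $\ff{D}{C}{X}$ exactly when
it inverts all full matrices \cite[Chapter~7]{pC85}.

\item For each square matrix $A$ over $\fr{D}{C}{X}$, some diagonal sum
$A\oplus I$ can be transformed by elementary row and column operations
into a \emph{linear} matrix, one whose entries have degree at most $1$. An
$m\times m$ matrix having an $i\times j$ block of zeros with $i+j>m$ is
not full. (See \cite{pC85}.)

\item If $k$ is a subfield of $C$, then full matrices over $\fr{k}{}{X}$
remain full over $\fr{D}{C}{X}$ \cite[Theorem~6.4.6]{pC95}.

\item If $D$ is centrally infinite, then no nonzero element of
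$\fr{D}{C}{X}$ vanishes at every point of $D^X$ \cite{sA65}.

\item Let $N_1,\dots,N_h$ be $m\times m$ matrices over an infinite
commutative field $k$. The nullity of $\sum_jN_jx_j$ over
$\ff{k}{}{x_1,\dots,x_h}$ is the maximum of $\dim U-\dim\sum_jN_jU$ over
all subspaces $U$ of $k^m$ \cite{FR04}.
\end{enumerate}

By a \emph{pencil} we mean a square linear matrix $A=A_0+\sum_iA_ix_i$
whose coefficients $A_0,A_i$ are matrices over $P$. It is
\emph{homogeneous} if $A_0=0$. A family $a=(a_i)$ in $D$ is \emph{free} if
$x_i\mapsto a_i$ extends to an embedding $\ff{P}{}{X}\to D$. By (F1) and
(F2), this happens if and only if $A(a)$ is invertible for every full
pencil $A$. In particular, a family is free when all its finite
subfamilies are. The next lemma, which is contained in
\cite[Lemma~9]{kC03}, allows us to work over $P$.

\begin{lemma}\label{le:centre}
A free family in $D$ with at least two members freely generates a free
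field over the centre $C$ of $D$.
\end{lemma}

\begin{proof}
The field $F=\ff{P}{}{X}$ has centre $P$ \cite[Theorem~5.5.11]{pC95}. So
$F\otimes_PC$ is simple, and multiplication embeds it in $D$ and, by (F3),
in $\ff{C}{}{X}$. It is an Ore domain, being the directed union of the
noetherian domains $F\otimes_PC_0$, where $C_0$ is a finitely generated
$P$-subalgebra of $C$. Its Ore field of fractions therefore equals
$\ff{C}{}{X}$ and embeds in $D$.
\end{proof}

A \emph{valuation} on $D$ is a homomorphism $\nu$ from $D^\times$ onto an
ordered group, with $\nu(0)=\infty$ and
$\nu(a+b)\geq\min\{\nu(a),\nu(b)\}$. The value group is written
additively, but need not be abelian. The sets $\{d:\nu(d)\geq\gamma\}$
form a basis of neighbourhoods of $0$ for a Hausdorff ring topology when
$\nu$ is nontrivial. The value of a matrix is the least value of its
entries. For square matrices $B$ and $Z$, with $B$ invertible,
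\begin{equation}\label{eq:open}
\nu(B^{-1})+\nu(Z)>0\ \Longrightarrow\
B+Z\text{ is invertible and }\nu\big((B+Z)^{-1}\big)\geq\nu(B^{-1}),
\end{equation}
because $I+B^{-1}Z$ is invertible over the local ring
$\{d:\nu(d)\geq0\}$. Hence the invertible matrices form an open set, on
which inversion is continuous.

Finally, let $K$ be a skew field and $(G,<)$ an ordered group, the order
being invariant on both sides. A \emph{crossed product} $K[G;\sigma,\tau]$
is a ring containing $K$, with a right $K$-basis $\{\bar g:g\in G\}$, in
which $\bar1=1$, $\bar g\bar h=\overline{gh}\,\tau(g,h)$ and
$a\bar g=\bar ga^{\sigma(g)}$ for $a\in K$. Here $\tau(g,h)\in K^\times$
and $\sigma(g)$ is an automorphism of $K$. The series $f=\sum_g\bar ga_g$
with well-ordered support form a skew field $K((G;\sigma,\tau,<))$, the
\emph{Malcev-Neumann series ring} \cite{aM48,bN49}, and
$\omega(f)=\min\supp f$ is a valuation on it. From now on we abbreviate
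these two rings to $K*G$ and $K((G))$; the action and the twisting are
suppressed but remain arbitrary. A standard polynomial is multilinear, so
its value at a tuple of series is the sum of its values at the tuples of
their terms. Therefore
\begin{equation}\label{eq:PI}
K((G))\text{ is centrally infinite}\iff
K*G\text{ satisfies no standard identity.}
\end{equation}

The convex subgroups of $G$ form a chain. The smallest one containing a
given $g\neq1$ is called \emph{principal}. A principal convex subgroup $H$
has a largest proper convex subgroup $N$, which is normal in $H$, and the
ordered group $H/N$ embeds in $\R$; see \cite{lF63}. The pairs $(N,H)$ are
the \emph{convex jumps} of $G$.

\section{Free fields in valued skew fields with arbitrary centre}
\label{sec:valued}

In this section $D$ is a skew field with centre $C$ and a nontrivial
valuation $\nu$. Cohn's proof of the specialization lemma
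\cite[Section~6.2]{pC95} expands a Schur complement as a power series,
separates its homogeneous parts by means of central scalars, and applies
(F4). We keep this plan, but use differentiation in place of the central
scalars.

A map $D\to D$ of the form $d\mapsto\sum_jp_jdq_j$ will be called
\emph{elementary}. Let $f$ be a $D$-valued function defined near $0\in D$.
We call $f$ \emph{bounded} if $\nu(f(d))$ is bounded below near $0$, and
\emph{negligible} if there is $\gamma>0$ in the value group such that
$$
\nu(f(d))\geq-\gamma+\nu(d)-\gamma+\nu(d)-\gamma
\quad\text{whenever }\nu(d)\geq\gamma.
$$
Any larger $\gamma$ then also serves. Negligible functions are closed under
sums, under multiplication on either side by bounded functions, and under
the substitutions $d\mapsto pdq$. Elementary and negligible functions are
bounded. If $\varphi,\psi$ are elementary and $f$ is bounded, then
$d\mapsto\varphi(d)f(d)\psi(d)$ is negligible.

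\begin{lemma}\label{le:negligible}
A negligible elementary map is zero.
\end{lemma}

\begin{proof}
Under composition the elementary maps form a homomorphic image of the
simple ring $D\otimes_CD^{\op}$, and the negligible ones form an ideal.
The identity map is not in this ideal, for an element $d$ with
$\nu(d)=4\gamma$ would give $4\gamma\geq5\gamma$.
\end{proof}

\begin{theorem}\label{th:spec}
Let $D$ be a centrally infinite skew field with centre $C$ and a
nontrivial valuation, and let $X$ be a finite set. If $A$ is a full matrix
over $\fr{D}{C}{X}$, then the points $a\in D^X$ at which $A(a)$ is
invertible form a dense open set.
\end{theorem}

\begin{proof}
The set is open by \eqref{eq:open}. Put $R=\fr{D}{C}{X}$, and suppose that
$A$ is singular throughout a nonempty open set $O$. By (F1) and (F2) we
may take $A$ linear, say $m\times m$. Let $\rho<m$ be its largest rank on
$O$. Translations of the variables are automorphisms of $R$, so we may
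assume that $0\in O$ and that $A(0)$ has rank $\rho$. After multiplication
by invertible matrices over $D$,
$$
A=\begin{pmatrix}I-B&U\\V&W\end{pmatrix},
$$
where $B$ is $\rho\times\rho$ and $B,U,V,W$ are homogeneous of degree $1$.
Shrink $O$ around $0$ so that $I-B$ is invertible on it. Let $R'$ be
obtained from $R$ by universally adjoining an inverse $T$ of $I-B$. The
elements of $R'$ can be evaluated on $O$, and $S=W-VTU$ vanishes there by
the choice of $\rho$.

For $r\in D^X$, let $\partial_r$ be the derivation of $R$ which is zero on
$D$ and sends each $x\in X$ to $r_x$. It is additive in $r$, and it extends
to $R'$ with $\partial_rT=TB(r)T$. We claim that
\begin{equation}\label{eq:stable}
\text{if $f\in R'$ vanishes on $O$, then so does $\partial_rf$.}
\end{equation}
Fix $a\in O$ and $x\in X$, and let $r=r(d)$ have $x$-coordinate $d$ and
all other coordinates zero. Consider the elements $f\in R'$ for which
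$d\mapsto(\partial_rf)(a)$ is elementary and
$$
d\longmapsto f(a+r)-f(a)-(\partial_rf)(a)
$$
is negligible. By the Leibniz rule and the remarks before
Lemma~\ref{le:negligible}, they form a subring, which contains $D$ and
$X$. It also contains the entries of $T$, because
$$
T(a+r)=T(a)+T(a)B(r)T(a)+T(a)B(r)T(a+r)B(r)T(a)
$$
and $T(a+r)$ is bounded by \eqref{eq:open}. So this subring is $R'$. If
$f$ vanishes on $O$, it follows that $d\mapsto(\partial_rf)(a)$ is both
elementary and negligible, hence zero. Additivity in $r$ gives
\eqref{eq:stable}.

Consequently $(\partial_{r_1}\cdots\partial_{r_h}S)(0)=0$ for all
$r_1,\dots,r_h\in D^X$. For $h=1$ this says that $W(r_1)=0$. For $h\geq2$,
substituting $T=I+B+\dots+B^{h-2}+B^{h-1}T$, we obtain
$$
\sum_{\pi}V(r_{\pi(1)})B(r_{\pi(2)})\cdots B(r_{\pi(h-1)})U(r_{\pi(h)})=0,
$$
where $\pi$ runs over the permutations of $1,\dots,h$. By (F4), this
equation holds in $\fr{D}{C}{X_1\cup\dots\cup X_h}$ when the $r_j$ are
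replaced by disjoint copies $X_j$ of $X$. That ring is graded by the free
monoid on $h$ letters, with $X_j$ in the degree of the $j$th letter, and
different summands lie in different degrees. Hence each summand is zero:
\begin{equation}\label{eq:words}
V(r_1)B(r_2)\cdots B(r_{h-1})U(r_h)=0.
\end{equation}

Let $Y$ be the right subspace of $D^\rho$ spanned by the columns of all
the matrices $B(r_2)\cdots B(r_{h-1})U(r_h)$ with $h\geq2$, and let
$e=\dim Y$. By \eqref{eq:words} and the vanishing of $W$, every $A(r)$
maps $Y\oplus D^{m-\rho}$ into $Y\oplus0$. After changes of bases over
$D$, the matrix $A$ thus has an $(m-e)\times(e+m-\rho)$ block which
vanishes on $D^X$, and which is zero by (F4). Since $2m-\rho>m$, (F2)
shows that $A$ is not full, a contradiction.
\end{proof}

We can now remove the hypothesis on the centre from
\cite[Theorem~2.2]{FFS11}, and from the case $K=C$ of
\cite[Theorem~1(1)]{kC03}, and raise the rank in both. The tree of balls
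in the proof is Mycielski's \cite{jM64}.

\begin{theorem}\label{th:continuum}
Let $D$ be a centrally infinite skew field with centre $C$, let
$\widehat D$ be its completion for a nontrivial valuation with real
values, and let $|X|=2^{\aleph_0}$. Then $\widehat D$ contains a free
field on $X$ over its centre. If $D$ is countable, then $\widehat D$
contains $\ff{D}{C}{X}$.
\end{theorem}

\begin{proof}
Let $\Phi_1,\Phi_2,\dots$ be full matrices over
$\fr{D}{C}{x_1,x_2,\dots}$. For each binary word $s$ of length $n$ we
choose a closed ball $O_s$ in $\widehat D$, of positive radius at most
$2^{-n}$ and contained in the balls of the initial segments of $s$. We
require that $\Phi_1,\dots,\Phi_n$ be invertible whenever their variables
take values in balls $O_s$ indexed by distinct words of length $n$. For
each $n$ these are finitely many conditions, one for each matrix and each
assignment of words to its variables. The balls are open and so meet $D$.
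By Theorem~\ref{th:spec} and \eqref{eq:open}, the conditions can therefore
be met one after another by shrinking the balls.

Each infinite binary word $\eta$ determines a point $y_\eta\in\widehat D$,
and every $\Phi_n$ is invertible when its variables are replaced by points
$y_\eta$ with distinct indices. For the first assertion let the $\Phi_n$
be all full pencils, as (F3) permits, and apply Lemma~\ref{le:centre}. For
the second let them be all full matrices, and apply (F1).
\end{proof}

\section{Free fields and derivations}\label{sec:der}

Our aim here is a condition under which an element can be adjoined to a
free family. It compares the left and right null vectors of a pencil.
A comparison of this kind is used by Mai, Speicher and Yin \cite{MSY19} to
realize the free field by operators affiliated with a finite von Neumann
algebra. The argument below is algebraic and holds in every
characteristic.

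\begin{lemma}\label{le:derivation}
Let $F$ be a skew field generated by a family $a=(a_i)_{i\in J}$, let
$o\in J$ and let $r\in F$. Suppose that $wA_oru=0$ whenever $A$ is a
pencil, $A_o$ is its coefficient of $x_o$, and $w,u$ are a row and a
column over $F$ with $wA(a)=0$ and $A(a)u=0$. Then $F$ has a derivation
which sends $a_o$ to $r$ and $a_i$ to $0$ for $i\neq o$.
\end{lemma}

\begin{proof}
In $F[\epsilon]$, with $\epsilon$ central and $\epsilon^2=0$, put
$\tilde a_o=a_o+\epsilon r$ and $\tilde a_i=a_i$ for $i\neq o$. Let
$\widetilde F$ be the set of all elements
$$
pA(\tilde a)^{-1}q=pA(a)^{-1}q-\epsilon\,pA(a)^{-1}A_orA(a)^{-1}q,
$$
where $A$ is a pencil with $A(a)$ invertible and $p,q$ are a row and a
column over $P$. The pencils
$$
\begin{pmatrix}1&-x_i\\0&1\end{pmatrix},\quad
\begin{pmatrix}A&0\\0&A'\end{pmatrix},\quad
\begin{pmatrix}A&-qp'\\0&A'\end{pmatrix},\quad
\begin{pmatrix}A&q\\p&0\end{pmatrix}
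$$
show in turn that $\widetilde F$ contains the $\tilde a_i$ and is closed
under sums, products, and inverses of units of $F[\epsilon]$. Hence
reduction modulo $\epsilon$ maps the ring $\widetilde F$ onto $F$.

If $pA(a)^{-1}q=0$, then $w=(pA(a)^{-1},-1)$ and
$u=\binom{A(a)^{-1}q}{-1}$ are null vectors of the fourth pencil at $a$,
and the hypothesis gives $pA(\tilde a)^{-1}q=0$. So the reduction is an
isomorphism. Its inverse has the form $f\mapsto f+\epsilon\,\partial f$,
and $\partial$ is the required derivation.
\end{proof}

In positive characteristic a derivation cannot in general be
exponentiated. The next lemma gets around this by using many derivations,
each to the first order only.

\begin{lemma}\label{le:eigen}
Let $F$ be a skew field containing a free family $b_1,b_2,\dots$, let
$z\in F$ and let $M$ be an $m\times m$ matrix over $F$. Suppose that for
each $j$ there is a derivation $\partial_j$ of $F$ with
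$\partial_jz=b_j$ which vanishes on all the $b_l$ and on the entries of
$M$. Then $zI+M$ is invertible.
\end{lemma}

\begin{proof}
Choose $h$ so large that $\beta=\binom{h}{\lfloor h/2\rfloor}$ satisfies
$m\beta<2^h$. Let $\Lambda=F[\epsilon_1,\dots,\epsilon_h]$, where the
$\epsilon_j$ are central and $\epsilon_j^2=0$. It is graded by the degree
in the $\epsilon_j$, and has the $F$-basis
$\epsilon_S=\prod_{j\in S}\epsilon_j$, for $S\subseteq\{1,\dots,h\}$. Put
$\xi=\sum_{j\leq h}\epsilon_jb_j$.

We first show that left multiplication by $\xi$ on the right $F$-space
$\Lambda$ has nullity at most $\beta$. Its matrix is $\sum_jN_jb_j$, where
$N_j$ is the matrix of multiplication by $\epsilon_j$. Let $k$ be an
infinite commutative field containing $P$. Since the $b_j$ are free, (F3)
and (F5) reduce us to proving that
$\dim\sum_j\epsilon_jU\geq\dim U-\beta$ for every subspace $U$ of
$k[\epsilon_1,\dots,\epsilon_h]$. Order the monomials $\epsilon_S$ by the
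numbers $\sum_{j\in S}2^j$. The nonzero elements of $U$ have exactly
$\dim U$ different leading monomials. If $\epsilon_S$ is one of them and
$j\notin S$, then $\epsilon_{S\cup\{j\}}$ is the leading monomial of an
element of $\epsilon_jU$. By \cite{BTK51}, the subsets of $\{1,\dots,h\}$
can be partitioned into $\beta$ chains in which consecutive sets differ by
one element. Passing from a set to its successor in its chain is
injective, and is possible for all but $\beta$ sets. The inequality
follows.

Next, the kernel $V$ of $(z+\xi)I+M$ on $\Lambda^m$ has dimension at most
$m\beta$. Indeed, $zI+M$ preserves degrees while $\xi$ raises them by one,
so the component of highest degree of any element of $V$ is annihilated by
$\xi$. Thus, when $V$ is filtered by highest degree, the associated graded
space embeds in the kernel of $\xi$ on $\Lambda^m$.

Now let each $\partial_j$ act on the coefficients in $\Lambda$. The maps
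$1+\epsilon_j\partial_j$, for $j\leq h$, are ring automorphisms of
$\Lambda$. Their composite $\theta$ fixes the entries of $M$ and sends $z$
to $z+\xi$. If $(zI+M)u=0$ with $0\neq u\in F^m$, then
$\theta(u)\Lambda\subseteq V$. Some entry of $\theta(u)$ is a unit, so
$\dim V\geq2^h>m\beta$, a contradiction.
\end{proof}

\begin{proposition}\label{pr:adjoin}
Let $F$ be a skew field generated by a free subset $Y$ and an element $y$,
and let $b_1,b_2,\dots$ be distinct elements of $Y$. Suppose that, for
every product $r$ of three factors from $\{y,b_1,b_2,\dots\}$, repetitions
being allowed, some derivation of $F$ vanishes on $Y$ and sends $y$ to
$r$. Then $y\notin Y$ and $Y\cup\{y\}$ is free.
\end{proposition}

\begin{proof}
The choice $r=b_1^3$ shows that $y\notin Y$. Let $A$ be a full pencil in
variables corresponding to $Y$ and one further variable $x_o$. Choose
$b\in\{b_1,b_2,\dots\}$ whose variable does not occur in $A$. Then
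$Q=A(Y,b)$ is invertible, because $Y$ is free. With $z=(y-b)^{-1}$ we have
$$
Q^{-1}A(Y,y)\,z=Q^{-1}\big(Q+A_o(y-b)\big)z=zI+Q^{-1}A_o.
$$
Sums and differences of the given derivations yield, for each $j$, a
derivation $\partial_j$ which vanishes on $Y$ and sends $y$ to
$-(y-b)b_j(y-b)$. Then $\partial_jz=b_j$, and $\partial_j$ vanishes on the
entries of $Q^{-1}A_o$. By Lemma~\ref{le:eigen}, $A(Y,y)$ is invertible.
\end{proof}

\section{Series with real exponents}\label{sec:real}

Throughout this section $G$ is a nonzero subgroup of $\R$, written
additively. Two lemmas of linear algebra are needed. The first bounds the
supports of null vectors independently of the coefficients. Its proof is
Tamari's counting argument for the Ore condition \cite{dT54}.

\begin{lemma}\label{le:support}
Given a finite nonempty set $S\subseteq G$ and an integer $n\geq1$, there
is a real number $d\geq0$ with the following property. Let $E*G$ be a
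crossed product over a skew field $E$, let $\rho<m\leq n$, and let
$(B\ B')$ be a $\rho\times m$ matrix over $E*G$, with entries supported in
$S$, whose $\rho\times\rho$ block $B$ is invertible over $E((G))$. Then
each column of $\binom{-B^{-1}B'}{I}$ has a nonzero right multiple whose
entries lie in $E*G$ and are supported in $[0,d]$. The same holds with
rows and columns, and left and right, interchanged.
\end{lemma}

\begin{proof}
A large box $\Omega$ in the free abelian group generated by $S$ satisfies
$|S+\Omega|<(1+1/n)|\Omega|$. Translate $\Omega$ so that its least element
is $0$, and let $d=\max\Omega$. If $v$ is a column of $B'$, then $(B\ v)$
defines a right $E$-linear map
$$
\Big(\bigoplus_{g\in\Omega}\bar gE\Big)^{\rho+1}\longrightarrow
\Big(\bigoplus_{g\in S+\Omega}\bar gE\Big)^{\rho}.
$$
Since $\rho|S+\Omega|<(\rho+1)|\Omega|$, it has a nonzero null vector.
This is a right multiple of $\binom{-B^{-1}v}{1}$, as $B$ is invertible.
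The other statement is proved in the same way, using $\bar gE=E\bar g$.
\end{proof}

\begin{lemma}\label{le:separate}
Let $E$ be a subfield of a skew field $D$, and let $c_1,\dots,c_m\in D$ be
such that no $c_j$ lies in the subfield generated by $E$ and
$c_1,\dots,c_{j-1}$. Let $w$ be a row and $u$ a column of length $m$ over
$E$. If $wvu\in E$ for all the products $v=c_1^{e_1}\cdots c_m^{e_m}$ with
$e_j\in\{0,1\}$, then $wu=0$.
\end{lemma}

\begin{proof}
Suppose that $wu\neq0$. Let $W_j$ be the left $D$-span of the rows $wv$ in
which $v$ involves only $c_1,\dots,c_j$. As $\dim W_0=1$ and
$\dim W_m\leq m$, there is $j\geq1$ with $W_{j-1}=W_j$, and then
$W_{j-1}c_j\subseteq W_{j-1}$. Let $E'$ be the subfield generated by $E$
and $c_1,\dots,c_{j-1}$. Gaussian elimination over $E'$, applied to the
rows $wv$ which define $W_{j-1}$, gives a matrix $Q$ in reduced echelon
form whose rows are a basis of $W_{j-1}$. We have $Qc_j=TQ$ for some
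matrix $T$, and the pivot columns show that $T=c_jI$. Thus
$c_j(Qu)=Qc_ju$. The column $Qu$ is nonzero, since $w\in W_{j-1}$, and it
has entries in $E'$. So does $Qc_ju$, because its entries are left
$E'$-combinations of elements $wvc_ju\in E$. Hence $c_j\in E'$, a
contradiction.
\end{proof}

The series in the next proof have long gaps, as Liouville numbers do, and
all have their gaps in the same places. Their coefficients are chosen
outside the subfields generated by earlier coefficients, as in the usual
proof of the Erd\H os-Kaplansky theorem on the dimension of a dual space.

\begin{theorem}\label{th:real}
Let $G$ be a nonzero subgroup of $\R$ and let $K*G$ be a crossed product
over a skew field $K$. If $D=K((G))$ is centrally infinite, then it
contains a free family of cardinality $|D|$.
\end{theorem}

\begin{proof}
Put $\lambda=|K|$. Well-ordered subsets of $\R$ are countable, so
$|D|\leq(2^{\aleph_0}\lambda)^{\aleph_0}=\lambda^{\aleph_0}$, and it
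suffices to find a free family of cardinality $\lambda^{\aleph_0}$. The
field $D$ is complete for $\omega$ \cite[Lemma~3.2]{FFS11}. So
Theorem~\ref{th:continuum} settles the case $\lambda\leq\aleph_0$, and we
assume that $\lambda$ is uncountable.

\medskip
\emph{Step 1. The coefficients.}
By \eqref{eq:PI}, countably many elements of $K*G$ witness the failure of
all standard identities. We may therefore replace $G$ by a countable
nonzero subgroup. We may then choose a countable subfield $K_0$ of $K$,
containing the values of $\tau$ and mapped onto itself by every
$\sigma(g)$, such that $K_0*G$ satisfies no standard identity. The closure
of $K_0*G$ in $D$ is a skew field: each of its nonzero elements is a
monomial times an element $1-f$ with $\omega(f)>0$, and the geometric
series in $f$ converges. This skew field is centrally infinite. By (F3)
and Theorem~\ref{th:spec}, we conclude the following.
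\begin{equation}\label{eq:perturb}
\parbox{0.82\textwidth}{Given a full pencil $\Phi$ and values in $K_0*G$
for its variables, one can make $\Phi$ invertible by adding to these
values elements of $K_0*G$ on which $\omega$ is as large as desired.}
\end{equation}

Call a subfield $E$ of $K$ \emph{admissible} if it contains $K_0$ and is
mapped onto itself by every $\sigma(g)$. Then $E*G$ is a subring and
$E((G))$ a subfield of $D$. Fewer than $\lambda$ elements generate an
admissible subfield of cardinality less than $\lambda$.

Consider the finite sequences $s$ of ordinals less than $\lambda$. Write
$|s|$ for the length of $s$, and $s^-$ for $s$ without its last term.
Well-order the sequences by putting the empty one first and comparing the
others by their largest term, then by length, and then lexicographically.
In this order $\prec$, each sequence has fewer than $\lambda$
predecessors, among which are its proper initial segments. So we can
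choose elements $c_{s,j}\in K$, for $1\leq j\leq|s|$, recursively as
follows. Let $K_s$ be the admissible subfield generated by all $c_{s',j}$
with $s'\prec s$, and take $c_{s,j}$ outside the admissible subfield
generated by $K_s$ and $c_{s,1},\dots,c_{s,j-1}$.

\medskip
\emph{Step 2. The series.}
List the full pencils in $x_1,x_2,\dots$ as $\Phi_1,\Phi_2,\dots$. At
stage $n$ we define elements $b_j^{(n)}\in K_0*G$ for $j\geq1$, elements
$y_s\in K*G$ for $|s|=n$, a finite set $S_n\subseteq G\cap[0,\infty)$
containing $0$ and the supports of all these elements, and a real number
$\ell_n$. Start with $b_j^{(0)}=0$, $y_\emptyset=0$, $S_0=\{0\}$ and
$\ell_0=0$.

Let $n\geq1$. Take $d_n\geq\max S_{n-1}$ with the property of
Lemma~\ref{le:support} for $S_{n-1}$ and $n$. Choose $g_n\in G$ with
$g_n>\max\{n,5d_n,\ell_{n-1}\}$, and put
$$
t_n=\bar g_n,\qquad q_n=2^n(n+1)^3,\qquad k_n=nq_n+1.
$$
For $|s|=n$, let $f_{s,0},\dots,f_{s,q_n-1}$ list, possibly with
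repetitions, the elements
$$
r\,c_{s,1}^{e_1}\cdots c_{s,n}^{e_n},\qquad e_j\in\{0,1\},
$$
where $r$ is a product of three factors from
$y_{s^-},b_1^{(n-1)},\dots,b_n^{(n-1)}$. Define
\begin{equation}\label{eq:ys}
y_s=y_{s^-}+\sum_{p=0}^{q_n-1}\sum_{i=0}^{n-1}f_{s,p}\,t_n^{\,k_n+pn+i}.
\end{equation}
The exponents of $t_n$ here are $k_n,k_n+1,\dots,2k_n-2$, each occurring
once. By \eqref{eq:perturb}, we can change finitely many of the
$b_j^{(n-1)}$ by elements of value at least $k_ng_n$ to get a family
$b^{(n)}$ in $K_0*G$ for which $\Phi_n(b^{(n)})$ is invertible. Put
$$
\ell_n=\max\big\{2k_ng_n,\,-\omega\big(\Phi_n(b^{(n)})^{-1}\big)\big\}.
$$
Every $f_{s,p}$ is supported in
$S_{n-1}+S_{n-1}+S_{n-1}\subseteq[0,3d_n]$. This finite set does not
depend on $s$, so a suitable $S_n$ exists, and stage $n$ is complete.
Observe that
\begin{equation}\label{eq:earlier}
y_{s'}\in K_s*G\quad\text{whenever }s'\prec s.
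\end{equation}

The changes made at stage $n$ have value at least $k_ng_n$, and all later
ones have value at least $g_{n+1}>\ell_n$. Hence the limits
$$
b_j=\lim_nb_j^{(n)},\qquad y_\eta=\lim_ny_{\eta|n}
$$
exist, where $\eta$ is any of the $\lambda^{\aleph_0}$ infinite sequences
$(\eta_1,\eta_2,\dots)$ of ordinals less than $\lambda$, and $\eta|n$ is
its initial segment of length $n$. By \eqref{eq:open} and the choice of
$\ell_n$, every $\Phi_n(b)$ is invertible. So the family $b=(b_j)$ is
free.

\medskip
\emph{Step 3. Reduction to null vectors.}
Let $\Delta$ be a finite set of infinite sequences, and let $a$ be the
family formed by the $b_j$ and the $y_\eta$ with $\eta\in\Delta$. We prove
that $a$ is free by induction on $|\Delta|$; this will prove the theorem.
The case $\Delta=\emptyset$ has been treated. Otherwise, the members of
$\Delta$ have distinct initial segments of each large length. So there are
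$\eta\in\Delta$ and an infinite set $\mathcal N$ of positive integers such
that
$$
\eta'|n\prec\eta|n\quad\text{for all }n\in\mathcal N\text{ and all }
\eta'\in\Delta\setminus\{\eta\}.
$$
The family $a$ with $y_\eta$ omitted is free by induction. Let $r$ be a
product of three factors from $y_\eta,b_1,b_2,\dots$. Let $A$ be any
$m\times m$ pencil, let $A_\eta$ be the coefficient of the variable
corresponding to $y_\eta$, and put $M=A(a)$. By Lemma~\ref{le:derivation}
and Proposition~\ref{pr:adjoin}, it is enough to show that $wA_\eta ru=0$
for all left and right null vectors $w,u$ of $M$.

We may assume that $M$ has rank $\rho<m$ and, after permuting rows and
columns, that its upper left $\rho\times\rho$ block $M_{11}$ is
invertible. (If $\rho=0$, empty matrices are given the value $\infty$.)
For any $m\times m$ matrix $N$ with blocks $N_{ij}$ of the same sizes, and
$N_{11}$ invertible, put
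$$
W(N)=\begin{pmatrix}-N_{21}N_{11}^{-1}&I\end{pmatrix},\qquad
U(N)=\begin{pmatrix}-N_{11}^{-1}N_{12}\\I\end{pmatrix}.
$$
The rows of $W(M)$ and the columns of $U(M)$ span the two null spaces of
$M$, so we must prove that $W(M)A_\eta rU(M)=0$. Let $M^{(n)}$ and
$r^{(n)}$ be obtained from $M$ and $r$ by replacing each member of $a$ by
its approximation at stage $n$. By continuity, it suffices to prove that
\begin{equation}\label{eq:goal}
W(M^{(n-1)})\,A_\eta\,r^{(n-1)}\,U(M^{(n-1)})=0
\end{equation}
for all large $n\in\mathcal N$.

\medskip
\emph{Step 4. Proof of \eqref{eq:goal}.}
Take $n\in\mathcal N$ so large that $n\geq m$, that $j\leq n$ for each
$b_j$ occurring in $r$, that $M^{(n-1)}_{11}$ is invertible, and that
$g_n+\omega(M_{11}^{-1})\geq0$. Put $s=\eta|n$ and $E=K_s$, and drop the
index $n$ from $d_n,g_n,t_n,k_n$. By \eqref{eq:earlier} and the choice of
$\mathcal N$, the ring $E*G$ contains the approximations at stage $n-1$ of
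all members of $a$, and those at stage $n$ of all members other than
$y_\eta$.

Fix a row of $W(M^{(n-1)})$ and a column of $U(M^{(n-1)})$. By
Lemma~\ref{le:support}, the row has a nonzero left multiple $w$, and the
column a nonzero right multiple $u$, with entries in $E*G$ supported in
$[0,d]$. We have to show that $wA_\eta r^{(n-1)}u=0$.

Let $Z=M-M^{(n-1)}$, so that $\omega(Z)\geq kg$. Denote the first $\rho$
columns of a matrix by a prime, and its first $\rho$ rows by a double
prime. As $M$ has rank $\rho$, we have $M=M'M_{11}^{-1}M''$. Moreover,
$wM'=wZ'$ and $M''u=Z''u$ by the choice of $w$ and $u$. Hence
$$
\omega(wMu)=\omega\big(wZ'M_{11}^{-1}Z''u\big)\geq(2k-1)g.
$$
Since $\omega(M-M^{(n)})>\ell_n\geq2kg$, it follows that
\begin{equation}\label{eq:small}
\omega\big(wM^{(n)}u\big)\geq(2k-1)g.
\end{equation}
On the other hand, \eqref{eq:ys} gives
$$
wM^{(n)}u=e+\sum_{p,i}wA_\eta f_{s,p}\,t^{k+pn+i}u
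\qquad\text{with }e\in E*G.
$$
The summand containing $t^l$ is supported in
$[lg,lg+5d]\subseteq[lg,(l+1)g)$. These intervals are disjoint, and they
lie below $(2k-1)g$ because $l\leq2k-2$. By \eqref{eq:small}, each summand
is therefore the negative of the part of $e$ supported in its interval.
In particular,
\begin{equation}\label{eq:inE}
wA_\eta f_{s,p}\,t^{k+pn+i}u\in E*G
\qquad(0\leq p<q_n,\ 0\leq i<n).
\end{equation}

Left multiplication by $t$ is a linear automorphism of the $m$-dimensional
right $E((G))$-space $E((G))^m$. Since $n\geq m$, the span of
$u,tu,\dots,t^{n-1}u$ is invariant under it, and so is mapped onto itself
by $t^{k+pn}$. Thus $u$ is a right $E((G))$-combination of the columns
$t^{k+pn+i}u$ with $0\leq i<n$. Now \eqref{eq:inE} shows that
$wA_\eta f_{s,p}u\in E((G))$ for every $p$. In particular,
$$
\big(wA_\eta r^{(n-1)}\big)\,c_{s,1}^{e_1}\cdots c_{s,m}^{e_m}\,u\in E((G))
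\qquad\text{for all }e_1,\dots,e_m\in\{0,1\}.
$$
The row $wA_\eta r^{(n-1)}$ and the column $u$ have entries in $E((G))$.
If $E'$ is the admissible subfield generated by $E$ and
$c_{s,1},\dots,c_{s,j-1}$, then the subfield $E'((G))$ contains these
elements and $E((G))$, but not $c_{s,j}$. So Lemma~\ref{le:separate}
applies to the subfield $E((G))$ of $D$, and gives
$wA_\eta r^{(n-1)}u=0$. This proves \eqref{eq:goal}, and with it the
theorem.
\end{proof}

\section{Free fields of maximal rank in Malcev-Neumann series rings}

We return to arbitrary ordered groups, written multiplicatively. A
centrally infinite series ring may have all the series rings of its
principal convex subgroups centrally finite, and the next lemma is stated
so as to cover that case too.

\begin{lemma}\label{le:generic}
Let $K*G$ be a crossed product of an ordered group over a skew field, let
$H$ be a principal convex subgroup of $G$, and put $E=K((H))$. There is a
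family $(z(f))_{f\in E}$ in $E$ such that every homogeneous pencil
$L(x_1,\dots,x_n)$ which is invertible at some point of $E^n$ is
invertible at $(z(f_1),\dots,z(f_n))$ for all distinct
$f_1,\dots,f_n\in E$. If $E$ is centrally infinite, the family can be
chosen free.
\end{lemma}

\begin{proof}
Let $(N,H)$ be the convex jump. Grouping the terms of a series by cosets
of $N$ identifies $E$ with the Malcev-Neumann series ring of a crossed
product of $H/N$ over the skew field $K((N))$; see \cite[Section~2]{jS11}.
If $E$ is centrally infinite, Theorem~\ref{th:real} therefore gives a free
family of cardinality $|E|$. It has the stated property, since a pencil
which is invertible at some point is full.

Suppose instead that $E$ has a finite basis $e_1,\dots,e_d$ over its
centre $Z$. As $H\neq1$, the field $E$ is uncountable, and so $|Z|=|E|$.
Let $k$ be a countable subfield of $Z$ containing the structure constants
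of the basis. Then $Z$ has transcendence degree $|E|$ over $k$. Choose
elements $\xi_{f,l}\in Z$, for $f\in E$ and $1\leq l\leq d$, algebraically
independent over $k$, and put $z(f)=\sum_l\xi_{f,l}e_l$. In the regular
representation of $E$ over $Z$, the determinant of $L(a)$ is a polynomial
over $k$ in the coordinates of $a\in E^n$. If it is nonzero at some point,
then it is nonzero when these coordinates are algebraically independent.
\end{proof}

We come to the main result. The device of adding series along a chain of
convex subgroups is taken from \cite[Section~6]{FFS11}. There, each member
of the chain is used to invert one matrix; here it contributes a whole
family from Lemma~\ref{le:generic}.

\begin{theorem}\label{th:main}
Let $K$ be a skew field, let $(G,<)$ be a nontrivial ordered group, and
let $K[G;\sigma,\tau]$ be a crossed product. Put $D=K((G;\sigma,\tau,<))$
and let $C$ be the centre of $D$. The following are equivalent.
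\begin{enumerate}[\rm(a)]
\item $D$ is infinite-dimensional over $C$.
\item $K[G;\sigma,\tau]$ satisfies no standard identity.
\item $D$ contains a free field of rank $2$ over its prime subfield.
\item $D$ contains a free field $\ff{C}{}{X}$ with $|X|=|D|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by \eqref{eq:PI}, and (d) implies
(c) by (F3). A free algebra of rank $2$ satisfies no standard identity, so
(c) implies (a). Assume (a). By Lemma~\ref{le:centre}, we only need a free
family of cardinality $|D|$. If $G$ is a principal convex subgroup of
itself, Lemma~\ref{le:generic} provides one.

Otherwise, the principal convex subgroups form a chain with union $G$ and
no largest member. Choose a strictly increasing cofinal subchain
$(H_\alpha)_{\alpha<\kappa}$, indexed by a limit ordinal $\kappa$. Let
$(N_\alpha,H_\alpha)$ be the convex jumps and put
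$D_\alpha=K((H_\alpha))$. For $f\in D$, let $f|_\alpha\in D_\alpha$ be the
part of $f$ supported in $H_\alpha$. Once $\omega(f)\in H_\alpha$, the
support of $f-f|_\alpha$ lies above $H_\alpha$. Hence the union of the
$D_\alpha$ is dense in $D$.

Let $z_\alpha\colon D_\alpha\to D_\alpha$ be a family as in
Lemma~\ref{le:generic}. Choose $g_\alpha>1$ in
$H_{\alpha+1}\setminus N_{\alpha+1}$, put $t_\alpha=\bar g_\alpha$, and
define
$$
y_f=\sum_{\alpha<\kappa}t_\alpha z_\alpha(f|_\alpha)\qquad(f\in D).
$$
The term of index $\alpha$ is supported in $g_\alpha H_\alpha$, which lies
inside $H_{\alpha+1}$ and above $H_\alpha$. So the supports of the terms
follow one another in the order of their indices, their union is
well-ordered, and $y_f\in D$.

We claim that every full homogeneous pencil $L(x_1,\dots,x_n)$ is
invertible at $y=(y_{f_1},\dots,y_{f_n})$ when $f_1,\dots,f_n$ are
distinct. By (F3) and Theorem~\ref{th:spec}, $L$ is invertible on a
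nonempty open subset of $D^n$. So we can choose $\alpha$ such that $L$ is
invertible at a point of $D_\alpha^n$ and the $f_i|_\alpha$ are distinct.
Then $B=L(z_\alpha(f_1|_\alpha),\dots,z_\alpha(f_n|_\alpha))$ is
invertible over $D_\alpha$. Separating the terms of index less than, equal
to and greater than $\alpha$, we can write
$$
L(y)=(Q+t_\alpha I)B+Z,
$$
where $Q$ is a matrix over $D_\alpha$ and $\omega(Z)$ lies above
$H_{\alpha+1}$. The element $t_\alpha$ normalizes the subfield
$E=K((N_{\alpha+1}))$, which contains $D_\alpha$, and its powers are
linearly independent over $E$. Thus $E[t_\alpha]$ is a skew polynomial
ring, and hence an Ore domain. If $Q+t_\alpha I$ were singular, it would
annihilate a nonzero column over $E[t_\alpha]$, which is impossible by
inspection of the terms of highest degree. So $(Q+t_\alpha I)B$ is
invertible over $D_{\alpha+1}$. The value of its inverse belongs to
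$H_{\alpha+1}$, and \eqref{eq:open} proves the claim.

In particular $y_0\neq0$, by the claim for the $1\times1$ pencil $x_1$. If
$A=A_0+\sum_{i=1}^nA_ix_i$ is a full pencil, then so is
$L=A_0x_0+\sum_{i=1}^nA_ix_i$, which specializes to it. For distinct
nonzero $f_1,\dots,f_n\in D$, the matrix
$$
A\big(y_{f_1}y_0^{-1},\dots,y_{f_n}y_0^{-1}\big)
=L(y_0,y_{f_1},\dots,y_{f_n})\,y_0^{-1}
$$
is therefore invertible. So $(y_fy_0^{-1})_{f\neq0}$ is a free family of
cardinality $|D|$.
\end{proof}

The following consequence extends Corollaries 2.4, 3.4 and 6.5 of
\cite{FFS11}.

\begin{corollary}\label{cor:nonabelian}
In the notation of Theorem~\ref{th:main}, suppose that $G$ is nonabelian
or that $K$ is centrally infinite. Then $D$ contains a free field of rank
$|D|$ over $C$. If the crossed product is the group ring $K[G]$ and
neither condition holds, then $D$ contains no free field of rank greater
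than $1$.
\end{corollary}

\begin{proof}
When $G$ is nonabelian, the subfield generated by the crossed product is
centrally infinite \cite[Lemma~3.1]{FFS11}. So under either condition $D$
has a subfield which satisfies no standard identity, and
Theorem~\ref{th:main} applies. If $G$ is abelian, the group ring $K[G]$
satisfies every standard identity of $K$, which gives the last assertion.
\end{proof}

Free generators are linearly independent over $C$, so we also obtain the
dimension of $D$.

\begin{corollary}
In the notation of Theorem~\ref{th:main}, the dimension of $D$ over $C$ is
either finite or equal to $|D|$.\hfill\qed
\end{corollary}

We give two examples with finite centre.

\begin{example}
Let $G=A\rtimes\Z$, where $A=\Z[1/2]$ and a generator of $\Z$ acts by
doubling. Order $G$ lexicographically, with $A$ convex, and consider its
group ring over a finite field $K$. Conjugation by an element of $G$
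induces an order automorphism of the support of any series commuting with
$G$. A well-ordered set has no order automorphism other than the identity,
and $G$ has trivial centre. So both $K((G))$ and the subfield $K(G)$
generated by the group ring have centre $K$. Of the two convex jumps,
$(1,A)$ gives a commutative field and $(A,G)$ gives a finite centre. Hence
neither Theorem~3.3 nor Theorem~6.4 of \cite{FFS11} applies. Nor does
Lewin's theorem, since $G$ is soluble. By Corollary~\ref{cor:nonabelian},
$K((G))$ contains a free field of rank $2^{\aleph_0}$.
\end{example}

\begin{example}
Let $\lambda$ be an infinite cardinal. Let $K$ be the field of rational
functions over $\mathbb F_p$ in commuting variables $u_{i,n}$, for
$i<\lambda$ and $n\in\Z$, and let $\sigma(u_{i,n})=u_{i,n+1}$. This
automorphism has infinite order and fixed field $\mathbb F_p$, so the skew
Laurent series field $K((t;\sigma))$ has centre $\mathbb F_p$. Although
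the group is only $\Z$, Theorem~\ref{th:main} gives a free field of rank
$\lambda^{\aleph_0}$ in $K((t;\sigma))$.
\end{example}

Finally, the use of series is essential. The field of fractions of the
group algebra of a nonabelian finitely generated torsion-free nilpotent
group is centrally infinite, but by a result of Lichtman it contains no
noncommutative free field \cite[Corollary~5.3]{FFS11}. So $D$ cannot be
replaced in Theorem~\ref{th:main} by the subfield generated by the crossed
product. Taking that field of fractions as $K$ shows that the trivial
group must be excluded as well.

\end{document}
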